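\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\ELsys}{sys_{EL}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Periods and the extremal length systole]{Periods and the extremal length systole of the Bolza surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

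\begin{abstract}
We give a short proof of the theorem of Fortier Bourque, Mart\'inez-Granado and Vargas Pallete that the Bolza surface has extremal length systole $\sqrt2$ and is a strict local maximizer of this invariant in genus two.
\end{abstract}

\maketitle

\section{Introduction}

Extremal length measures the size of a homotopy class of closed curves using only the complex structure of a surface. Taking its infimum over all essential closed curves in a Riemann surface $X$, simple or not, gives the \emph{extremal length systole} $\ELsys(X)$.

Mart\'inez-Granado and Vargas Pallete \cite{MGVP} conjectured that in genus two this invariant is largest at the Bolza surface $\calB$, the double cover of the sphere branched over $0$, $\pm1$, $\pm i$ and $\infty$. With Fortier Bourque, they established the local version of the conjecture \cite{FMV}. The purpose of this note is to give a simpler proof of their theorem.

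\begin{thm}\label{thm:main}
The Bolza surface satisfies $\ELsys(\calB)=\sqrt2$, and $\ELsys(X)<\sqrt2$ for every $X\neq\calB$ in some neighborhood of $\calB$ in the Teichm\"uller space of genus two.
\end{thm}

Most of the work in \cite{FMV} goes into finding the shortest curves. Its authors reduce to simple curves by surgery and pass to the punctured octahedron. There they compute some extremal lengths with elliptic integrals and the Landen transformations, and bound the others by studying geodesics on the flat octahedron. Local maximality then comes from Gardiner's formula, Bavard's version of Voronoi's criterion, and the rank of a $12\times6$ matrix of residues. Dobchies and Fortier Bourque \cite{DFB} later followed the same strategy to find the shortest curves on the punctured cube.

We stay on $\calB$ and use homology instead. The Bolza surface has an automorphism $R$ of order eight such that
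\[
R^*\eta+(R^3)^*\eta=i\sqrt2\,\eta
\]
for every holomorphic $1$-form $\eta$. This identity converts periods into intersection numbers, and shows that the squared Hodge norm of every integral homology class is an integer multiple of $\sqrt2$. Extremal length is at least the squared Hodge norm, so all homologically non-trivial curves are dealt with at once. Next, the $1$-form dual to one shortest class presents $\calB$ as a flat cylinder of circumference $\sqrt2$ and height $1$ with its boundary glued up. This cylinder and its images under automorphisms give the rest: the lower bound for null-homologous curves, and the upper bounds at and near $\calB$. No integral has to be evaluated explicitly, and we never need to know that the shortest curves are simple or to list all of them.

Several of the ingredients are borrowed. The link between extremal length and the Hodge norm is due to Accola \cite{Accola} and Blatter \cite{Blatter}. The displayed identity is the classical complex multiplication by $\sqrt{-2}$ on the Jacobian of $\calB$. The period lattice of $\calB$ is known to be a scaled copy of $D_4$, and so $\calB$ maximizes the least Hodge norm of a non-zero class in genus two (see \cite{BS} and \cite[Section~2]{KS}). That fact gives no upper bound on $\ELsys$, because the comparison with extremal length goes the other way. The square of our $1$-form appears in \cite{FMV}, along with the two symmetries by which we identify it. As in that paper, the last step rests on Voronoi's notions of eutaxy and perfection, in the form developed by Bavard \cite{Bav97,Bav05}.

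None of these results is assumed below. Apart from textbook facts on compact Riemann surfaces and hyperbolic geodesics, we only quote Teichm\"uller's theorem. We do not address the global conjecture, nor the results of \cite{FMV} on punctured spheres.

\subsection*{Organization}
Section~\ref{sec:EL} contains a lower bound and an upper bound for extremal length on a general surface. We compute $\ELsys(\calB)$ in Section~\ref{sec:bolza} and prove local maximality in Section~\ref{sec:deform}.

\section{Extremal length}\label{sec:EL}

\subsection{Definitions}
Let $X$ be a closed Riemann surface. A closed curve $c$ in $X$ is \emph{essential} if it is not contractible. For a Borel conformal metric $\rho$, let $\ell_\rho(c)$ be the infimum of the $\rho$-lengths of the rectifiable curves freely homotopic to $c$. Then
\[
\EL(c,X):=\sup_\rho\frac{\ell_\rho(c)^2}{\area_\rho(X)}
\qquad\text{and}\qquad
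\ELsys(X):=\inf_{c\text{ essential}}\EL(c,X),
\]
where $\rho$ ranges over the metrics of finite positive area.

\subsection{The Hodge norm}
We use the same letter for an oriented closed curve and its homology class, and write $c\cdot b$ for the algebraic intersection number. By Hodge theory and Poincar\'e duality (see \cite[Chapters II and III]{FK}), each $c\in H_1(X,\Z)$ determines a unique holomorphic $1$-form $\omega_c$ such that
\begin{equation}\label{eq:dual}
\im\int_b\omega_c=c\cdot b\quad\text{for all }b\in H_1(X,\Z),
\end{equation}
and $\int_c\eta=\int_X\eta\wedge\im\omega_c$ for every closed $1$-form $\eta$. Set
\[
\langle c,b\rangle:=\re\int_b\omega_c=\int_X\re\omega_c\wedge\im\omega_b .
\]
If $\omega_c=F\,dw$ and $\omega_b=G\,dw$ in a chart $w=s+it$, then the last integrand equals $\re(F\overline G)\,ds\wedge dt$. The pairing is therefore symmetric and positive definite, and the \emph{squared Hodge norm} $\langle c,c\rangle$ is the area of the flat metric $|\omega_c|$.

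The following is the easy half of the theorem of Accola and Blatter.

\begin{lem}\label{lem:lower}
If a closed curve $c$ is not null-homologous, then $\EL(c,X)\geq\langle c,c\rangle$.
\end{lem}
\begin{proof}
In the metric $|\omega_c|$, whose area is $\langle c,c\rangle>0$, every curve homotopic to $c$ has length at least $\re\int_c\omega_c=\langle c,c\rangle$.
\end{proof}

\subsection{Cylinders}
Let $C_L=(\R/L\Z)\times(-\frac12,\frac12)$, with complex coordinate $w=s+it$.

\begin{defn}
A holomorphic $1$-form $\omega$ on $X$ is \emph{cylindrical}, with \emph{circumference} $L$ and \emph{core} $\gamma$, if there is a conformal embedding $\Phi:C_L\to X$ whose image has full measure, such that $\Phi^*\omega=dw$ and $\Phi$ maps the circle $\{t=0\}$ to $\gamma$.
\end{defn}

A cylindrical form bounds the extremal length of its core, both on $X$ and on deformations of $X$. The proof is Gr\"otzsch's length-area argument, and to first order the result is one half of Gardiner's formula \cite{Gardiner}. For a Beltrami differential $\mu$ and a quadratic differential $q$, we denote by $\int_X\mu q$ the integral of the form given in charts by $\mu(w)q(w)\,ds\wedge dt$.

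\begin{lem}\label{lem:upper}
Let $\omega$ be a cylindrical form on $X$ with circumference $L$ and core $\gamma$. Let $f:X\to Y$ be an orientation-preserving homeomorphism of Riemann surfaces that is a diffeomorphism outside a finite set, and whose Beltrami coefficient $\mu=f_{\bar w}/f_w$ has constant absolute value $k<1$. Then
\[
\EL(f(\gamma),Y)\leq\frac{(1+k^2)L+2\re\int_X\mu\,\omega^2}{1-k^2}.
\]
In particular, $\EL(\gamma,X)\leq L$.
\end{lem}
\begin{proof}
Identify $C_L$ with its image in $X$. Given a conformal metric $\rho$ on $Y$, put $r=\rho(f)|f_w|$. The Jacobian of $f$ is $(1-k^2)|f_w|^2$, so $(1-k^2)\iint_{C_L}r^2\,ds\,dt\leq\area_\rho(Y)$. Since $f_s=(1+\mu)f_w$ and each horizontal circle is homotopic to $\gamma$, we have
\[
\ell_\rho(f(\gamma))\leq\int_0^L r\,|1+\mu|\,ds
\]
for all but finitely many $t$. Integrating in $t$ and applying the Cauchy--Schwarz inequality gives
\[
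\ell_\rho(f(\gamma))^2\leq\frac{\area_\rho(Y)}{1-k^2}\iint_{C_L}\left(1+k^2+2\re\mu\right)ds\,dt .
\]
This is the stated bound, because $\omega^2=dw^2$ on $C_L$ and $C_L$ has full measure in $X$. For the last assertion, take $f$ to be the identity.
\end{proof}

\section{From periods to a cylinder}\label{sec:bolza}

We use the model $y^2=x(1-x^4)$ for $\calB$, completed by one point at infinity. The forms
\[
u=\frac{dx}{y}\qquad\text{and}\qquad v=\frac{x\,dx}{y}
\]
are a basis of the holomorphic $1$-forms, and $u$ vanishes only at infinity. Let $\zeta=e^{i\pi/4}$. We need the reflection $\sigma(x,y)=(\bar x,\bar y)$ and the two conformal automorphisms
\[
R(x,y)=(ix,\zeta y)\qquad\text{and}\qquad
T(x,y)=\left(\frac{1-x}{1+x},\,\frac{-2\sqrt2\,y}{(1+x)^3}\right).
\]
The involution $T$ preserves $\calB$ because substituting $(1-x)/(1+x)$ for $x$ multiplies $x(1-x^4)$ by $8/(1+x)^6$. Differentiating, we find
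\begin{equation}\label{eq:action}
R^*u=\zeta u,\qquad R^*v=\zeta^3v,\qquad T^*u=\frac{u+v}{\sqrt2},\qquad T^*v=\frac{u-v}{\sqrt2}.
\end{equation}

\subsection{The curves}
Let $\gamma\subset\calB$ be the preimage of $[0,1]$ under $x$. It is a smooth simple closed curve, fixed pointwise by $\sigma$. The form $u$ is real and nowhere zero along $\gamma$, and we orient $\gamma$ so that $u$ is positive. Put $\gamma_j=R^j\gamma$ for $j=0,1,2,3$.

\begin{lem}\label{lem:curves}
The complement of $\gamma_0\cup\gamma_1\cup\gamma_2\cup\gamma_3$ is an open disk, these four curves generate $H_1(\calB,\Z)$, and $\gamma\cdot\gamma_1=\gamma\cdot\gamma_3=1$.
\end{lem}
\begin{proof}
The curve $\gamma_j$ is the preimage of the segment $[0,i^j]$, so any two of the curves meet only at $o=(0,0)$. In the local coordinate $y$ at $o$, the map $R$ is the rotation by $\pi/4$. Hence $\gamma_1$ and $\gamma_3$ cross $\gamma$ at oriented angles $\pi/4$ and $3\pi/4$, and both crossings are positive.

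The complement of the four segments in the sphere is a disk containing exactly one branch value, namely $\infty$, so its preimage is a disk. The $\gamma_j$ are thus the edges of a cell decomposition of $\calB$ with one vertex, and they generate its first homology.
\end{proof}

\subsection{The periods}

\begin{prop}\label{prop:periods}
We have $\langle\gamma,\gamma\rangle=\sqrt2$, and $\langle c,c\rangle\geq\sqrt2$ for every non-zero $c\in H_1(\calB,\Z)$.
\end{prop}
\begin{proof}
Since $\zeta+\zeta^3=\zeta^3+\zeta^9=i\sqrt2$, it follows from \eqref{eq:action} that $R^*\eta+(R^3)^*\eta=i\sqrt2\,\eta$ for $\eta=u$ and $\eta=v$, hence for every holomorphic $1$-form. Take $\eta=\omega_c$, integrate over a class $b$, and compare imaginary parts using \eqref{eq:dual}. The result is
\[
c\cdot Rb+c\cdot R^3b=\sqrt2\,\langle c,b\rangle .
\]
So the symmetric bilinear form $\sqrt2\,\langle\cdot,\cdot\rangle$ takes integer values on $H_1(\calB,\Z)$. By Lemma~\ref{lem:curves} we get $\sqrt2\,\langle\gamma,\gamma\rangle=2$, and the same holds for each $\gamma_j$ as $R$ preserves intersection numbers. Any class can be written as $c=\sum_jn_j\gamma_j$ with $n_j\in\Z$, and then
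\[
\sqrt2\,\langle c,c\rangle=2\sum_jn_j^2+2\sum_{j<l}n_jn_l\,\sqrt2\,\langle\gamma_j,\gamma_l\rangle
\]
is an even integer. If $c\neq0$, this integer is positive, so it is at least $2$.
\end{proof}

\subsection{The cylinder}
From now on, let $\omega=\omega_\gamma$. By \eqref{eq:dual} the periods of $\im\omega$ are integers, so there is a smooth \emph{height function}
\[
h:\calB\to\R/\Z,\qquad h(p)=\im\int_o^p\omega .
\]

\begin{prop}\label{prop:cylinder}
The form $\omega$ is a positive multiple of $au+v$, where $a=1+\sqrt2$. It is cylindrical with circumference $\sqrt2$ and core $\gamma$, and $h=t$ on its cylinder.
\end{prop}
\begin{proof}
The involution $T$ maps $\gamma$ to itself, and preserves its orientation because $T^*u=(1+x)u/\sqrt2$ is positive along $\gamma$. The uniqueness in \eqref{eq:dual} gives $T^*\omega=\omega$. By \eqref{eq:action}, the forms fixed by $T^*$ are the multiples of $au+v=(x+a)u$. This last form is positive along $\gamma$, while
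\[
\int_\gamma\omega=\langle\gamma,\gamma\rangle+i\,(\gamma\cdot\gamma)=\sqrt2 .
\]
Therefore $\omega=\lambda(x+a)u$ with $\lambda>0$. In particular, $h=0$ on $\gamma$, and we may parametrize $\gamma$ by $s\in\R/\sqrt2\,\Z$ in such a way that $\omega(\gamma'(s))=1$.

The zeros of $\omega$ are the two points with $x=-a$. At these points $y^2=a(a^4-1)>0$, so they are fixed by $\sigma$. Since $\sigma^*\omega=\overline\omega$ and $\sigma(o)=o$, we have $h\circ\sigma=-h$. It follows that $h\in\{0,\frac12\}$ at each zero of $\omega$.

Away from the zeros, consider the vertical vector field $\xi$ defined by $\omega(\xi)=i$. Its trajectories can be continued until they run into a zero, and $h$ increases at unit speed along them. A trajectory that starts on $\gamma$ therefore exists for all times $|t|<\frac12$. Let $\Phi(s+it)$ be the point reached from $\gamma(s)$ at time $t$. The flow acts by translations in the charts given by primitives of $\omega$, so $\Phi:C_{\sqrt2}\to\calB$ satisfies $\Phi^*\omega=dw$. The map $\Phi$ is injective, since the value of $h$ at $\Phi(s+it)$ determines $t$, and flowing for time $-t$ then recovers $\gamma(s)$. Finally, the image of $\Phi$ has area $\sqrt2=\langle\gamma,\gamma\rangle$ in the metric $|\omega|$, which is the area of the whole surface.
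\end{proof}

\subsection{Null-homologous curves}
The curves not covered by Lemma~\ref{lem:lower} have to cross a copy of the cylinder twice. The resulting estimate is an instance of Minsky's inequality \cite[Lemma~5.1]{Minsky}, which we prove directly without assuming that the curve is simple.

\begin{prop}\label{prop:null}
If $c$ is an essential null-homologous closed curve in $\calB$, then $\EL(c,\calB)\geq2\sqrt2$.
\end{prop}
\begin{proof}
We may take $c$ to be a closed geodesic for the hyperbolic metric. Each $\gamma_j$ is also a geodesic, being fixed pointwise by the reflection $R^j\sigma R^{-j}$. As $c$ is not contained in a disk, it meets some $\gamma_j$ by Lemma~\ref{lem:curves}, and after applying $R^{-j}$ we may assume that it meets $\gamma$. The intersection is transverse, for otherwise $c$ would be a non-zero power of $\gamma$ and would not be null-homologous. Thus $c$ and $\gamma$ have lifts to the hyperbolic plane with linked endpoints. Homotopies move lifts by a bounded distance, so every curve homotopic to $c$ meets every curve homotopic to $\gamma$.

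Let $\alpha:S^1\to\calB$ be a rectifiable curve homotopic to $c$. It meets each horizontal circle in the cylinder of $\omega$, so $h\circ\alpha$ takes every value in $(-\frac12,\frac12)$ modulo $1$. Since $\int_\alpha\omega=0$, the map $h\circ\alpha$ lifts to a continuous function $S^1\to\R$. The range of this function is an interval of length at least $1$, so its total variation around the circle is at least $2$. As $|dh|\leq|\omega|$, the length of $\alpha$ in the metric $|\omega|$ is at least $2$. Hence $\EL(c,\calB)\geq2^2/\sqrt2$.
\end{proof}

\begin{cor}\label{cor:value}
We have $\ELsys(\calB)=\sqrt2$.
\end{cor}
\begin{proof}
An essential closed curve has extremal length at least $\sqrt2$, by Proposition~\ref{prop:null} if it is null-homologous, and by Lemma~\ref{lem:lower} and Proposition~\ref{prop:periods} if it is not. On the other hand, $\gamma$ is essential, and $\EL(\gamma,\calB)\leq\sqrt2$ by Lemma~\ref{lem:upper} and Proposition~\ref{prop:cylinder}.
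\end{proof}

\section{Deformations}\label{sec:deform}

It remains to show that every small deformation of $\calB$ shortens the image of $\gamma$ under some automorphism.

\subsection{Eutaxy and perfection}
Let $Q$ be the space of holomorphic quadratic differentials on $\calB$, with the norm $\|q\|=\int_\calB|q|$. It has complex dimension three, with basis $u^2$, $uv$, $v^2$. Consider the finite set
\[
\calE=\{g^*\omega^2: g\in\Aut(\calB)\}\subset Q,
\]
where $\Aut(\calB)$ is the group of conformal automorphisms. The two properties in the first sentence below correspond to eutaxy and perfection.

\begin{lem}\label{lem:hull}
The elements of $\calE$ add up to zero and span $Q$ over $\R$. Consequently, there is a $\delta>0$ such that the convex hull of $\calE$ contains every $q\in Q$ with $\|q\|\leq\delta$.
\end{lem}
\begin{proof}
By \eqref{eq:action}, $R^*$ multiplies $u^2$, $uv$, $v^2$ by $i$, $-1$, $-i$ respectively, so it fixes no non-zero element of $Q$. It fixes the sum of the elements of $\calE$, which must then vanish.

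The real span $V$ of $\calE$ is invariant under $R^*$ and $T^*$. It contains
\[
(au+v)^2=a^2u^2+2a\,uv+v^2\qquad\text{and}\qquad(R^2)^*(au+v)^2=-a^2u^2+2a\,uv-v^2,
\]
hence $uv$ and $a^2u^2+v^2$. It also contains $2T^*(uv)=u^2-v^2$, and therefore $u^2$ and $v^2$. Applying $R^*$ shows that $iu^2$ and $iv^2$ lie in $V$, and then so does $T^*(iu^2-iv^2)=2i\,uv$. Thus $V=Q$.

A non-zero real linear functional on $Q$ therefore takes values on $\calE$ that sum to zero and are not all zero. So $\calE$ lies in no closed half-space bounded by a hyperplane through the origin, which means that the origin is interior to its convex hull.
\end{proof}

\subsection{The local maximum}
We use Teichm\"uller's theorem in the following form (see \cite[Chapter~11]{FM}). Let $X\neq\calB$ be a point of Teichm\"uller space, at Teichm\"uller distance $D$ from $\calB$, and let $k=\tanh D$. Then the change of marking is homotopic to an orientation-preserving homeomorphism $f:\calB\to X$ with Beltrami coefficient $\mu=k\overline\phi/|\phi|$, for some $\phi\in Q$ with $\|\phi\|=1$, and $f$ is a diffeomorphism away from the zeros of $\phi$.

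\begin{proof}[Proof of Theorem~\ref{thm:main}]
The value at $\calB$ is given by Corollary~\ref{cor:value}. Let $X$, $f$, $\mu$, $k$ and $\phi$ be as above. The real linear functional $q\mapsto\re\int_\calB\mu q$ takes the value $-\delta k$ at the point $-\delta\phi$, which lies in the convex hull of $\calE$ by Lemma~\ref{lem:hull}. Hence there is some $g\in\Aut(\calB)$ with
\[
\re\int_\calB\mu\,(g^*\omega)^2\leq-\delta k .
\]
By Proposition~\ref{prop:cylinder}, the form $g^*\omega$ is cylindrical with circumference $\sqrt2$ and core $g^{-1}\gamma$. Lemma~\ref{lem:upper} now gives
\[
\ELsys(X)\leq\EL\left(f(g^{-1}\gamma),X\right)\leq\frac{\sqrt2\,(1+k^2)-2\delta k}{1-k^2}
=\sqrt2-\frac{2k\,(\delta-\sqrt2\,k)}{1-k^2}.
\]
The right-hand side is less than $\sqrt2$ whenever $0<k<\delta/\sqrt2$, and this condition defines a punctured neighborhood of $\calB$.
\end{proof}

\end{document}
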